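\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\epsilon}
\newcommand{\what}{\widehat}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[A matrix proof of the imprimitivity theorem]
{A matrix proof of the full imprimitivity theorem for coactions of
discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\A$ be a Fell bundle over a discrete group $G$ and let $H$ be any
subgroup. Echterhoff and Quigg constructed an imprimitivity bimodule
between the full crossed product $C^*(\A)\times G\times H$ and the full
cross-sectional algebra $C^*(\A\times G/H)$. We give a short proof of their
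theorem. After a relabelling of the generators, the first algebra
consists of $H\times H$ matrices over the second, and the bimodule
consists of columns. The reduced and intermediate versions of the theorem
follow by passing to quotients.
\end{abstract}

\maketitle

\section{Introduction}

Mansfield's imprimitivity theorem \cite{man} does for coactions what
Green's theorem \cite{gre} does for actions. For a coaction $\delta$ of $G$
on $A$ and an amenable closed normal subgroup $N$, it gives a Morita
equivalence between $A\times_\delta G\times_{\what\delta}N$ and
$A\times_{\delta|}G/N$. When $G$ is discrete, Echterhoff and Quigg
\cite[Theorem 3.1]{eq} found a version for full crossed products in which
the subgroup $H$ need be neither normal nor amenable. Given a Fell bundle
$\A$ over $G$, with dual coaction $\delta^m$ on $C^*(\A)$, they wrote down
an imprimitivity bimodule $X$ between
\[
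B=C^*(\A)\times_{\delta^m}G\times_{\what{\delta^m}}H
\qquad\text{and}\qquad
C=C^*(\A\times G/H).
\]

The proof in \cite{eq} goes through the axioms for a pre-imprimitivity
bimodule. Positivity and fullness of the inner products come from two
specially constructed approximate identities. Boundedness of the actions
requires a further argument, together with a description of the
representations of $B$. Later proofs cover locally compact groups and use
more theory. Kaliszewski and Quigg \cite{kq} treat normal subgroups by means
of the bimodules of Green and Katayama. Kaliszewski, Muhly, Quigg and
Williams \cite[Theorem 3.1]{kmqw} treat arbitrary closed subgroups, for
separable bundles, by means of the equivalence theorem for Fell bundles over
groupoids \cite{mw}. Buss and Echterhoff \cite{be} use their generalized
fixed-point algebras for weakly proper actions.

Our purpose is to show that the theorem of \cite{eq} needs none of these
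tools. We label the points of each left coset by the elements of $H$. The
formulas of \cite{eq} then turn into the rules for multiplying matrices and
columns, and two applications of the $C^*$-identity show that the norms
agree. This gives
\begin{equation}\label{eq-main}
B\cong C\otimes\K(\ell^2(H))
\qquad\text{and}\qquad
X\cong C\otimes\ell^2(H),
\end{equation}
so that no bimodule axiom remains to be checked. The whole argument consists
of Lemmas \ref{lem-B} and \ref{lem-C} and the computation in
Theorem \ref{imp}. It uses no earlier imprimitivity or duality theorem, and
no assumption of countability, separability or saturation. We then recover
the reduced theorem \cite[Theorem 3.4]{eq} by comparing diagonals, and in
Section \ref{appl} the theorem for arbitrary coactions
\cite[Theorem 3.7]{eq}.

The ingredients have precedents. The closest is due to Deicke, Pask and
Raeburn \cite[Theorem 4.2]{dpr}, who use the same coordinates
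$G\cong G/H\times H$ to write $A\times_\delta G$ as a crossed product of the
\emph{reduced} algebra $A\times_{\delta,r}G/H$ by a normal coaction of $H$.
Together with Katayama duality \cite{kat}, their result gives the reduced
analogue of the first isomorphism in \eqref{eq-main}. For $H=G$ that
isomorphism expresses the maximality of $\delta^m$
\cite[Proposition 4.2]{ekq}, and there is a parallel result for graph
algebras in \cite{kp}. The algebraic part of our proof is a form of
Cohen--Montgomery duality \cite{cm}, which ring theorists have extended to
$G$-sets \cite{nrv,nvz}, and we claim no novelty for it as algebra. The
finite corners in Lemma \ref{lem-B} are used in the same way by Exel
\cite[Chapter 26]{exe}. What we add is the observation that this algebra
accounts for the entire bimodule of \cite{eq}, and that it passes directly
to the full completions.

\section{Preliminaries}\label{prelim}

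We fix a discrete group $G$, a subgroup $H$, and a Fell bundle
$\A=(A_s)_{s\in G}$. See \cite{exe} for the basic theory of Fell bundles. A
symbol such as $a_s$ denotes an element of $A_s$. Homomorphisms preserve
adjoints, and ideals are closed and two-sided. A condition in square
brackets stands for $1$ if it holds; if it fails, the term containing it
is~$0$. For a set $S$, we write $\eps_x$ and $\eps_{x,y}$ for the standard
basis of $\ell^2(S)$ and the matrix units in $\K(\ell^2(S))$. We abbreviate
$\K=\K(\ell^2(H))$, and let $\K_0$ be the linear span of its matrix units.

The $^*$-algebra $C_0=\Gamma_c(\A\times G/H)$ is the algebraic direct sum of
copies $(A_s,tH)$ of the fibers, for $s\in G$ and $tH\in G/H$, with
\begin{equation}\label{eq-C0}
\begin{split}
(a_s,tH)(a_u,vH)&=[tH=uvH]\,(a_sa_u,vH),\\
(a_s,tH)^*&=(a_s^*,stH).
\end{split}
\end{equation}
By definition, $C=C^*(\A\times G/H)$ is its completion in the norm
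$\|c\|=\sup_\Pi\|\Pi(c)\|$, where $\Pi$ runs over the homomorphisms of $C_0$
into $C^*$-algebras. The supremum is finite because $(A_e,tH)$ is a
$C^*$-algebra, so that
$\|\Pi(a_s,tH)\|^2=\|\Pi(a_s^*a_s,tH)\|\le\|a_s\|^2$. It is a norm because
\begin{equation}\label{eq-q}
q(a_s,tH)=a_s\otimes\eps_{stH,tH}
\end{equation}
defines an injective homomorphism of $C_0$ into
$C^*(\A)\otimes\K(\ell^2(G/H))$.

The coaction $\delta^m$ on $C^*(\A)$ is given by $a_s\mapsto a_s\otimes s$.
As usual, its crossed product $D=C^*(\A)\times_{\delta^m}G$ is the closed
span in $C^*(\A)\otimes\K(\ell^2(G))$ of the elements
\[
(a_s,t):=(a_s\otimes\lambda_s)(1\otimes\eps_{t,t})=a_s\otimes\eps_{st,t},
\]
and the dual action is $\what{\delta^m}_h(a_s,t)=(a_s,th^{-1})$. Let
$D_0=\Gamma_c(\A\times G)$ be the linear span of these elements.

The full crossed product $B=D\times_{\what{\delta^m}}H$ is the enveloping
$C^*$-algebra of the convolution algebra $\ell^1(H,D)$. We write $(d,h)$ for
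the function with value $d$ at $h$ and $0$ elsewhere. The elements
$(a_s,t,h):=((a_s,t),h)$ span a dense $^*$-subalgebra
$B_0=\Gamma_c(\A\times G\times H)$, in which
\begin{equation}\label{eq-B0}
\begin{split}
(a_s,t,h)(a_u,v,l)&=[th=uv]\,(a_sa_u,vh^{-1},hl),\\
(a_s,t,h)^*&=(a_s^*,sth,h^{-1}).
\end{split}
\end{equation}

The next two lemmas contain all the analysis needed for the main theorem.

\begin{lem}\label{lem-B}
Every homomorphism $\Pi$ of $B_0$ into a $C^*$-algebra is contractive for
the norm of $B$.
\end{lem}

\begin{proof}
For finite $F\subseteq G$, the space
$D_F=\sum_{x,y\in F}A_{xy^{-1}}\otimes\eps_{x,y}$ is a closed
$^*$-subalgebra of the matrix algebra $M_F(C^*(\A))$. Since $D_0$ is the
union of these $C^*$-algebras, the homomorphism $d\mapsto\Pi(d,e)$ is
contractive on $D_0$. Hence
\[
\|\Pi(d,h)\|^2=\|\Pi(dd^*,e)\|\le\|d\|^2
\qquad\text{for }d\in D_0,\ h\in H.
\]
So $\Pi$ extends by continuity to a homomorphism of $\ell^1(H,D)$, and the
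assertion follows from the definition of the norm of $B$.
\end{proof}

\begin{lem}\label{lem-C}
Every homomorphism $\Pi$ of $C_0\odot\K_0$ into a $C^*$-algebra is
contractive for the norm of $C\otimes\K$.
\end{lem}

\begin{proof}
Each map $c\mapsto\Pi(c\otimes\eps_{k,k})$ is a homomorphism of $C_0$, and
so is contractive by the definition of the norm of $C$. Hence
\[
\|\Pi(c\otimes\eps_{k,l})\|^2=\|\Pi(cc^*\otimes\eps_{k,k})\|\le\|c\|^2
\qquad\text{for }c\in C_0,\ k,l\in H.
\]
For finite $F\subseteq H$, the restriction of $\Pi$ to $M_F(C_0)$ is
therefore bounded. It extends to a homomorphism of the $C^*$-algebra
$M_F(C)$, which must be contractive.
\end{proof}

\begin{rem}\label{rem-D}
The algebras $D_F$ show that every homomorphism of $D_0$ into a
$C^*$-algebra is contractive, and that an injective one is isometric. In
particular, for a covariant representation $(\pi,\mu)$ the homomorphism
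$(a_s,t)\mapsto\pi(a_s)\mu(\chi_t)$ extends to $D$. So it makes no
difference whether $D$ is defined as above or by its universal property.
\end{rem}

Finally, we recall the standard Hilbert module $C\otimes\ell^2(H)$, whose
elements we regard as columns with entries in $C$ (see \cite{rw}). For any
$C^*$-algebra $C$ it is a $(C\otimes\K)-C$ imprimitivity bimodule under
matrix multiplication, with left inner product $xy^*$ and right inner
product $x^*y$. The ideal induced from an ideal $L$ of $C$ is $L\otimes\K$,
and every ideal of $C\otimes\K$ has this form. The corresponding quotients
of the algebra and the module are $(C/L)\otimes\K$ and
$(C/L)\otimes\ell^2(H)$.

\section{The imprimitivity theorem}\label{main}

Let $X_0=\Gamma_c(\A\times G)$. The actions and inner products of
\cite[(3.2)]{eq} are
\begin{equation}\label{eq-X0}
\begin{split}
(a_s,t)\cdot(a_u,vH)&=[tH=uvH]\,(a_sa_u,u^{-1}t),\\
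(a_s,t,h)\cdot(a_u,v)&=[th=uv]\,(a_sa_u,vh^{-1}),\\
\langle(a_s,t),(a_u,v)\rangle_{C_0}&=[st=uv]\,(a_s^*a_u,vH),\\
{}_{B_0}\langle(a_s,t),(a_u,v)\rangle&=[tH=vH]\,(a_sa_u^*,ut,t^{-1}v).
\end{split}
\end{equation}

\begin{thm}\label{imp}
Let $H$ be any subgroup of a discrete group $G$, and let $\A$ be any Fell
bundle over $G$. With the operations \eqref{eq-X0}, $X_0$ is a $B_0-C_0$
pre-imprimitivity bimodule, and it completes to a
\[
C^*(\A)\times_{\delta^m}G\times_{\what{\delta^m}}H\ -\ C^*(\A\times G/H)
\]
imprimitivity bimodule $X$. Moreover, there is an isomorphism of
imprimitivity bimodules
\[
(\Phi,\Psi,\id)\colon(B,X,C)\to
\bigl(C\otimes\K,\ C\otimes\ell^2(H),\ C\bigr).
\]
\end{thm}

\begin{proof}
Choose a map $\kappa\colon G\to H$ whose restriction to each left coset of
$H$ is a bijection onto $H$. Then
\begin{equation}\label{eq-kappa}
[xH=yH]\,[\kappa(x)=\kappa(y)]=[x=y]\qquad\text{for }x,y\in G.
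\end{equation}
Define linear maps $\Phi\colon B_0\to C_0\odot\K_0$ and
$\Psi\colon X_0\to C_0\odot C_c(H)$ by
\begin{align*}
\Phi(a_s,t,h)&=(a_s,tH)\otimes\eps_{\kappa(st),\kappa(th)},\\
\Psi(a_s,t)&=(a_s,tH)\otimes\eps_{\kappa(st)}.
\end{align*}
Given $s\in G$, a coset $\omega\in G/H$ and $k,l\in H$, there is exactly one
$t\in\omega$ with $\kappa(st)=k$, and then exactly one $h\in H$ with
$\kappa(th)=l$. Thus $\Phi$ and $\Psi$ only relabel the direct summands
$A_s$, and both are bijective.

Using \eqref{eq-C0} and \eqref{eq-kappa}, we multiply matrices:
\begin{align*}
\Phi(a_s,t,h)\,\Phi(a_u,v,l)
&=[th=uv]\,(a_sa_u,vH)\otimes\eps_{\kappa(st),\kappa(vl)}\\*
&=[th=uv]\,\Phi(a_sa_u,vh^{-1},hl),\\[3pt]
\Phi(a_s,t,h)^*
&=(a_s^*,stH)\otimes\eps_{\kappa(th),\kappa(st)}\\*
&=\Phi(a_s^*,sth,h^{-1}),\\[3pt]
\Psi(a_s,t)\,(a_u,vH)
&=[tH=uvH]\,(a_sa_u,vH)\otimes\eps_{\kappa(st)}\\*
&=[tH=uvH]\,\Psi(a_sa_u,u^{-1}t),\\[3pt]
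\Phi(a_s,t,h)\,\Psi(a_u,v)
&=[th=uv]\,(a_sa_u,vH)\otimes\eps_{\kappa(st)}\\*
&=[th=uv]\,\Psi(a_sa_u,vh^{-1}),\\[3pt]
\Psi(a_s,t)^*\,\Psi(a_u,v)
&=[\kappa(st)=\kappa(uv)]\,(a_s^*,stH)(a_u,vH)\\*
&=[st=uv]\,(a_s^*a_u,vH),\\[3pt]
\Psi(a_s,t)\,\Psi(a_u,v)^*
&=[tH=vH]\,(a_sa_u^*,uvH)\otimes\eps_{\kappa(st),\kappa(uv)}\\*
&=[tH=vH]\,\Phi(a_sa_u^*,ut,t^{-1}v).
\end{align*}

By \eqref{eq-B0}, the first two identities say that $\Phi$ is an isomorphism
of $^*$-algebras. It is contractive by Lemma \ref{lem-B}, and its inverse is
contractive by Lemma \ref{lem-C}. So it extends to an isomorphism of $B$
onto $C\otimes\K$.

The other four identities say that $(\Phi,\Psi,\id)$ carries the operations
\eqref{eq-X0} to those of the imprimitivity bimodule $C\otimes\ell^2(H)$,
restricted to the dense subspace $C_0\odot C_c(H)$ and the dense subalgebras
$C_0\odot\K_0$ and $C_0$. Hence $X_0$ inherits the algebraic identities, the
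positivity and fullness of the inner products, and the boundedness of the
actions, and $\Psi$ extends to an isomorphism of its completion onto
$C\otimes\ell^2(H)$.
\end{proof}

The maps $\Phi$ and $\Psi$ depend on $\kappa$. The bimodule $X$ does not,
since $\kappa$ does not occur in \eqref{eq-X0}.

We turn to the reduced algebras. Let $P\colon C_0\to c_0(G/H,A_e)$ be
restriction to the unit space, that is,
$P(a_s,tH)(\omega)=[s=e]\,[tH=\omega]\,a_s$. The regular representation of
$C$ is given by left multiplication on the Hilbert module obtained by
completing $C_0$ for the inner product $P(f^*g)$, and its image is
$C_r^*(\A\times G/H)$ \cite{kum}. Let $J$ be its kernel, and let $I$ be the
kernel of the quotient map from $B$ onto $B_r=D\times_{\what{\delta^m},r}H$.

\begin{thm}\label{reduced}
We have $\Phi(I)=J\otimes\K$. Thus $X$ induces $J$ to $I$, and
$X/(X\cdot J)$ is a
$C^*(\A)\times_{\delta^m}G\times_{\what{\delta^m},r}H-C_r^*(\A\times G/H)$
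imprimitivity bimodule.
\end{thm}

\begin{proof}
Extend the homomorphism $q$ of \eqref{eq-q} to $C$, and let $E$ be the
canonical conditional expectation of $C^*(\A)$ onto $A_e$. The formula
\begin{equation}\label{eq-P}
P(c)(\omega)=E\bigl(q(c)_{\omega,\omega}\bigr)
\end{equation}
holds on generators, and extends $P$ continuously to $C$. Therefore
\[
J=\{c\in C: P(f^*cg)=0\text{ for all }f,g\in C_0\},
\]
which is the largest ideal of $C$ contained in $\ker P$.

Let $Q$ be the composition $B\to B_r\to D\to c_0(G,A_e)$, in which the
second map is the canonical conditional expectation and the third takes the
diagonal of a matrix. These two maps are positive and faithful, so
$Q(b^*b)=0$ implies $b\in I$. Hence $I$ is the largest ideal of $B$
contained in $\ker Q$.

For $b\in B$ and $x\in G$ we have
\[
Q(b)(x)=P\bigl(\Phi(b)_{\kappa(x),\kappa(x)}\bigr)(xH),
\]
because for $b=(a_s,t,h)$ both sides equal $[s=h=e]\,[t=x]\,a_s$. The pairs
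$(xH,\kappa(x))$ exhaust $G/H\times H$. So an ideal $L$ of $C$ lies in
$\ker P$ if and only if $\Phi^{-1}(L\otimes\K)$ lies in $\ker Q$. Every
ideal of $B$ has the form $\Phi^{-1}(L\otimes\K)$, so the two largest ideals
correspond.
\end{proof}

In particular, $\A\times G/H$ is amenable, meaning that $J=0$, exactly when
the full and reduced crossed products of $D$ by $H$ coincide (compare
\cite[Corollary 3.6]{eq}).

\section{Applications to arbitrary coactions}\label{appl}

Now let $\delta$ be any coaction of $G$ on a $C^*$-algebra $A$. The spectral
subspaces $A_s=\{a:\delta(a)=a\otimes s\}$ form a Fell bundle $\A$, their
algebraic direct sum is dense in $A$, and there is a conditional expectation
$E_A\colon A\to A_e$ which vanishes on $A_s$ for $s\ne e$ \cite{qui}. If
$A=C_r^*(\A)$, then $E_A$ is faithful \cite{exe}. By Remark \ref{rem-D}, we
may identify $A\times_\delta G$ and its dual action with $D$ and
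$\what{\delta^m}$. If $H$ is normal, $\delta$ restricts to a coaction
$\delta|$ of $G/H$, given by $a_s\mapsto a_s\otimes sH$.

\begin{thm}\label{general}
Let $\delta$ be a coaction of the discrete group $G$ on $A$, and suppose
that $H$ is normal. Then $C_c(H,A\times_\delta G)$ has a $C^*$-completion
$A\times_\delta G\times_{\what\delta,\mu}H$, in a norm between the reduced
and the full norm, such that $\Phi$ induces an isomorphism
\[
A\times_\delta G\times_{\what\delta,\mu}H\cong
(A\times_{\delta|}G/H)\otimes\K
\]
and a quotient of $X$ is an
$A\times_\delta G\times_{\what\delta,\mu}H-A\times_{\delta|}G/H$
imprimitivity bimodule. The norm is the reduced one if $A=C_r^*(\A)$, and
the full one if $A=C^*(\A)$.
\end{thm}

\begin{proof}
The crossed product $A\times_{\delta|}G/H$ is the closed span of the
elements $a_s\otimes\eps_{stH,tH}$ in $A\otimes\K(\ell^2(G/H))$. So formula
\eqref{eq-q} defines a surjection $q_A\colon C\to A\times_{\delta|}G/H$. Let
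$L$ be its kernel. Formula \eqref{eq-P} remains true with $q_A$ and $E_A$ in
place of $q$ and $E$. Hence $L\subseteq\ker P$, and so $L\subseteq J$. By
Theorem \ref{reduced}, $\Phi^{-1}(L\otimes\K)\subseteq I$. The algebra
$B/\Phi^{-1}(L\otimes\K)$ and the bimodule $X/(X\cdot L)$ therefore have the
properties in the first assertion.

Suppose that $A=C_r^*(\A)$, and let $c\in J$. Then $P(c^*c)=0$. Since $E_A$
is faithful, the positive matrix $q_A(c^*c)$ has zero diagonal, and so it is
zero. Thus $L=J$, and the norm is the reduced one.

Suppose that $A=C^*(\A)$. We must show that $L=0$, and for this we borrow
the summation over cosets from the proof of \cite[Proposition 2.7]{eq}. Let
$\Pi$ be a faithful nondegenerate representation of $C$ on $\HH$. The
subspaces $\HH_\omega=\overline{\spn}\,\Pi(A_e,\omega)\HH$, for
$\omega\in G/H$, are mutually orthogonal. The operator $T=\Pi(a_s,\omega)$
satisfies $T^*T=\Pi(a_s^*a_s,\omega)$ and $TT^*=\Pi(a_sa_s^*,s\omega)$. So
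it vanishes on $\HH_\omega^\perp$, has range in $\HH_{s\omega}$, and has
norm at most $\|a_s\|$. It follows that $\HH=\bigoplus_\omega\HH_\omega$ and
that the sums $\pi(a_s)=\sum_\omega\Pi(a_s,\omega)$ converge strongly. By
\eqref{eq-C0} they define a representation of $\A$, and hence of
$A=C^*(\A)$. Define an isometry $V\colon\HH\to\HH\otimes\ell^2(G/H)$ by
$V\xi=\xi\otimes\eps_\omega$ for $\xi\in\HH_\omega$. Then
\[
(\pi(a_s)\otimes\eps_{s\omega,\omega})V=V\,\Pi(a_s,\omega),
\]
so $\Pi(c)=V^*(\pi\otimes\id)(q_A(c))V$ for all $c\in C$. Thus $q_A$ is
injective.
\end{proof}

\end{document}
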